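\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Proof}{\noindent\emph{Proof. }}
\newcommand{\Qed}{\hfill$\square$\medskip}

\begin{document}

\title{When nanoclusters of magnetic impurities suppress the spin-stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nanoclusters of magnetic impurities have been found numerically to lower the spin-stiffness $D$ of diluted ferromagnets, and the effect was described as systematic. We treat the same Heisenberg model analytically, in the thermodynamic limit and with no approximation on the disorder. For large, randomly placed nanospheres the relevant parameter is the ratio $c$ of the concentration inside them to the average concentration. If $c>5/2$, a low density of nanospheres lowers $D$ for all couplings in a wide ferromagnetic class, however short their range. The constant $5/2$ is optimal. If $c\ge10$, as in the simulations, $D$ is at most $1-0.8P_N$ times its homogeneous value for every fraction $P_N$ of clustered impurities. For nanospheres of fixed size and long-ranged exponential couplings we obtain the leading change of $D$ in closed form. The suppression is nevertheless not systematic: for every exponential coupling there are compositions at which random nanospheres increase $D$.
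\end{abstract}

\section{Introduction}

The properties of diluted magnetic semiconductors and oxides depend on where the magnetic ions sit, as well as on their number \cite{sato}. Impurity-rich regions of nanometre size are seen in compounds such as (Zn,Co)O \cite{jedrecy}, and have been proposed as a route to high Curie temperatures \cite{cbkb}. Their effect on long-wavelength magnons is measured by the ratio $D_n=D^{inh}/D^{hom}$ of the spin-stiffness with and without clusters, at equal total concentration.

Chakraborty, Wenk, Kettemann, Bouzerar and Bouzerar \cite{source} computed this ratio on finite lattices. They took an average concentration $x=0.07$, a concentration $x_{in}=0.8$ in the clusters, three radii and two exchange ranges, and always found $D_n<1$. Later work refined the numerical determination of $D$ without clusters and listed chemical inhomogeneities as an extension still to be made \cite{turek}. In other models of these materials, both magnon softening by clusters \cite{singh} and a strengthening of ferromagnetism by weak concentration fluctuations \cite{chud} have been reported. For amorphous magnets and Euclidean random matrices there are formal expansions in the structural disorder \cite{amorph,grigera}.

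The stiffness is known to be proportional to the conductivity of a resistor network \cite{kirk}, for which rigorous homogenization theorems exist \cite{dfgw,fagg}. The Clausius--Mossotti formula for dilute inclusions in a continuum has also been proved \cite{dg}. These results do not give the sign of $D_n-1$. Clusters act as good conductors, but they deplete the surrounding matrix, whose conductivity is an unknown function of concentration. To our knowledge, it has not been established which effect prevails.

\section{Variational approach and the model}

Our aim is to decide this competition. Theorem 1 gives $D_n$ for long-ranged exchange. Theorem 2, the main result, proves suppression by large nanospheres for any exchange range, uniformly in their density. Theorem 3 shows that its threshold is optimal and that clusters can also stiffen the magnet.

We work on $\mathbb Z^3$, with occupation numbers $p_i\in\{0,1\}$ and
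\begin{equation}
H=-\tfrac12\sum_{i\ne j}J_{ij}p_ip_j\,\mathbf S_i\cdot\mathbf S_j,\qquad J_{ij}=J(j-i).
\end{equation}
The one-magnon Hamiltonian is exactly $SL$, where $(L\phi)_i=\sum_jJ_{ij}p_j(\phi_i-\phi_j)$ on occupied sites. This is the matrix studied in \cite{source}. We call $J$ \emph{admissible} if it is positive, has cubic symmetry, and satisfies
\begin{equation}\label{adm}
\sum_zJ(z)|z|^4<\infty,\qquad J(z)\le \exp(C|z-z'|)\,J(z')\quad(z,z'\neq0).
\end{equation}
The couplings $\exp(-|z|/\lambda)$ of \cite{source} are admissible for every $\lambda>0$, as are their finite positive combinations.

The nanospheres have radius $r_0$ and contain $n_s$ sites each. Their centres $R_\alpha$ form a stationary ergodic set of lattice sites, of density $\nu$, with mutual distances above $2r_0$. Their union $\Omega$ covers a fraction $x_{ns}=\nu n_s$ of the lattice. Given the centres, sites are occupied independently, with probability $x_{in}$ in $\Omega$ and $x_{out}<x_{in}$ elsewhere. At average concentration $x$ we write
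\begin{equation}\label{t}
c=\frac{x_{in}}x,\qquad P_N=cx_{ns},\qquad t=\frac{x_{out}}x=1-\frac{(c-1)x_{ns}}{1-x_{ns}}.
\end{equation}
We assume that two distinct sites are both centres with probability at most $g\nu^2$, for some constant $g$.

Random placement without overlap is described by the \emph{hard-core gas}, that is, a Gibbs state of the centres with some activity $\zeta$. Let $n_{ex}$ be the number of sites with $|z|\le2r_0$. The density $\nu$ equals $\zeta$ times the probability that none of these sites is a centre, and the pair probability is at most $\zeta\nu$. Hence, if $\nu n_{ex}<1$,
\begin{equation}\label{hc}
\zeta\le\frac{\nu}{1-\nu n_{ex}},\qquad\text{and we may take}\quad g=\frac1{1-\nu n_{ex}}.
\end{equation}
For large $r_0$ one has $\nu n_{ex}=(8+o(1))x_{ns}$.

Let $\av{\cdot}$ denote the disorder average and $\|X\|_r=\av{|X|^r}^{1/r}$. For a unit vector $\e$ define
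\begin{equation}\label{var}
\E_p(u)=\tfrac12\sum_zJ(z)\av{p_0p_z(u_z-u_0)^2},\qquad
\sigma[p]=\inf_{u_i=\e\cdot i+\phi_i}\E_p(u),
\end{equation}
where $\phi$ runs over bounded stationary fields. We write $\E_p(u,w)$ for the associated bilinear form, $\sigma(x)$ for the homogeneous value at concentration $x$, and $M=\frac12\sum_zJ(z)(\e\cdot z)^2$. Clearly $\sigma[p]$ does not decrease when impurities or couplings are added.

The walk $X_\tau$ generated by $-SL$ and started at a typical impurity obeys a central limit theorem, in which $\e\cdot X_\tau/\sqrt\tau$ has limiting variance $2S\sigma[p]/x$ \cite{dfgw,fagg}. Its averaged characteristic function is the Laplace transform of the averaged spectral function $\bar A(\mathbf q,\omega)$. Taking $\mathbf q=q\e$ and $\tau\propto q^{-2}$ shows that, as $q\to0$, all the spectral weight concentrates at $\omega/q^2=D$, where
\begin{equation}
D=S\sigma[p]/x,\qquad\text{so that}\qquad D_n=\sigma[p]/\sigma(x).
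\end{equation}

The class of trial functions in \eqref{var} can be enlarged without changing the infimum. The field $\phi$ may depend on auxiliary stationary variables, since averaging over them lowers $\E_p$. We may also take limits in which the nearest-neighbour increments converge in $L^2$, since $\E_p$ is continuous under such limits.

\section{Analytical results and discussion}

We begin with the homogeneously diluted system. The first part of the next lemma is the classical virtual-crystal bound, applied to a network that is already disordered.

\paragraph{Lemma 1.} \emph{For $0\le t\le1$, $\sigma(tx)\le t^2\sigma(x)$. For exponential $J$, $\sigma(x)$ vanishes faster than any power of $x$ as $x\to0$.}
\medskip

\Proof Keep each impurity independently with probability $t$ and leave the trial function unchanged. Its energy is multiplied by $t^2$.

For the second claim fix $n$, and link impurities at distance at most $\ell=x^{-1/6}$. On each linked group with at most $n$ members, set $u$ equal to the group average of $\e\cdot i$. Elsewhere set $\phi=0$. Then $|\phi|\le n\ell$, so bonds longer than $\ell$ contribute less than any power of $x$. A shorter bond at the origin contributes only if $n$ other impurities lie within distance $n\ell$. This has probability $O((\ell^3x)^n)=O(x^{n/2})$. \Qed

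Call $p$ \emph{non-degenerate} if, given some stationary field $x_i\ge y>0$ with $y$ constant, the $p_i$ are independent with means $x_i$. This covers the homogeneous system, and the clustered one when $x_{out}>0$. We need the minimizer of \eqref{var} on empty sites too, with bounds that are not spoilt by rare voids. The regularization and resampling used below are familiar tools of stochastic homogenization \cite{go}.

\paragraph{Lemma 2.} \emph{Let $J$ be admissible and $p$ non-degenerate. There is a trial function $u_i=\e\cdot i+\phi_i$, defined on all sites and linear in $\e$, such that $\E_p(u)=\sigma[p]$, $Lu=0$ on occupied sites, and}
\begin{equation}\label{sub}
\|\phi_z-\phi_0\|_2\le C(J,y)|z|,\qquad \|\phi_z-\phi_0\|_2=o(|z|)\quad(|z|\to\infty).
\end{equation}
\emph{In particular $\sigma[p]>0$.}
\medskip

\Proof For $\mu>0$, the minimizer of $\E_p(u)+\mu\av{p_0\phi_0^2}$ solves $\mu\phi+Lu=0$. This equation has a unique bounded solution $\phi^\mu$ in every configuration, and $|\phi^\mu|\le C/\mu$. The local energy
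\[
E_i=p_i\Big[\sum_jJ_{ij}p_j(u_j-u_i)^2+\mu\phi_i^2\Big]
\]
has mean at most $2M$. As $\mu\to0$, $\E_p(u^\mu)\to\sigma[p]$. By the parallelogram law, each $p_ip_j(u^\mu_j-u^\mu_i)$ therefore converges in $L^2$.

Extend $\phi^\mu$ by giving each site the value at its nearest impurity, with a translation-invariant rule for ties. Consider the event that the origin and a given neighbour are assigned to impurities $m\ne m'$. It says that $m,m'$ are occupied and a certain finite set $Y$ is empty. Here $|Y|\ge|m|^3/C$, and $Y\cup\{m'\}$ lies within distance $|m|+2$ of the origin.

Take any configuration $p'$ in which $m,m'$ are occupied, and let $p$ be $p'$ with $Y$ emptied. On the impurities of $p$, the difference $\delta=\phi-\phi'$ of the two solutions satisfies
\[
((\mu+L)\delta)_j=\sum_{l\in Y}p'_lJ_{jl}(u'_j-u'_l).
\]
The right side is summable, so $\delta\in\ell^2$. By the equation for $u'$, its sum over $j$ is $\mu\sum_{l\in Y}p'_l\phi'_l$. Thus $Q=\sum_jp_j\delta_j((\mu+L)\delta)_j$ obeys
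\[
Q=\sum_{l\in Y}p_l'\Big[\sum_jp_jJ_{jl}(\delta_j-\delta_m)(u'_j-u'_l)+\mu\delta_m\phi'_l\Big]
\le(\Lambda Q)^{1/2}\Big(\sum_{l\in Y}E'_l\Big)^{1/2},
\]
with $\Lambda=|Y|\exp(C(|m|+1))$. We used Cauchy--Schwarz and compared $J_{jl}$ with $J_{jm}$ by \eqref{adm}. It follows that
\[
J_{mm'}(u_m-u_{m'})^2\le2E'_m+2\Lambda\sum_{l\in Y}E'_l.
\]

The left side depends only on the occupations outside $Y$. Given the $x_i$, the set $Y$ is empty independently of these, with probability at most $(1-y)^{|Y|}$. Averaging over $p'$, we find that our event contributes at most $C\exp(C|m|-|m|^3/C)$ to the mean square increment of $\phi^\mu$. This is summable over $m,m'$, uniformly in $\mu$.

By dominated convergence, the nearest-neighbour increments converge in $L^2$. The limit is the required $u$, and the first bound in \eqref{sub} follows by summing along a path. Moreover $\|\phi_z-\phi_0\|_2\le C/\mu+\epsilon_\mu|z|$ with $\epsilon_\mu\to0$ as $\mu\to0$, which gives the second. If $\sigma[p]$ vanished, $u$ would be constant on the impurities. Then $\|\phi_z-\phi_0\|_2\ge y|\e\cdot z|$, a contradiction. \Qed

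For a homogeneous configuration $\eta$ of concentration $x$, collect the minimizers for the three axes in a vector $\mathbf u_i=i+\boldsymbol\phi_i$. Cubic symmetry and the minimizing property give
\begin{equation}\label{iso}
\tfrac12\sum_zJ(z)\av{\eta_0\eta_z(\mathbf u_z-\mathbf u_0)^{\otimes2}}
=\tfrac12\sum_zJ(z)\av{\eta_0\eta_z(\mathbf u_z-\mathbf u_0)}\otimes z=\sigma(x)\,\mathrm{Id}.
\end{equation}

We now introduce the inhomogeneities, first for long-ranged couplings. Put $\xi_i=p_i-x$ and $\chi=\sum_z\av{\xi_0\xi_z}$. Let $S_c$ be the structure factor of the centres at zero wave vector, that is, the ratio of variance to mean for their number in a large box.

\paragraph{Theorem 1.} \emph{Let $J(z)=\exp(-|z|/\lambda)$. Let $p$ be non-degenerate, with absolutely summable cumulants of orders two to eight. Then, as $\lambda\to\infty$,}
\begin{equation}\label{kac}
\sigma[p]=x^2M-\tfrac23(23-16\sqrt2)\,\chi\lambda^2+o(\lambda^2).
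\end{equation}
\emph{For nanospheres satisfying these hypotheses,}
\begin{equation}\label{kacn}
D_n=1-\frac{23-16\sqrt2}{24\pi}\,
\frac{(x_{in}-x_{out})^2\,x_{ns}\,(n_sS_c-1+x_{ns})}{x^2\lambda^3}+o(\lambda^{-3}).
\end{equation}
\emph{For the hard-core gas with $x=0.07$, $x_{in}=0.8$, $r_0=2$ and any $0<P_N<1$, the hypotheses hold and $D_n<1$ for all sufficiently large $\lambda$.}
\medskip

\Proof Summability of the cumulants gives two moment bounds. If $X$ is a linear form and $X'$ a quadratic form in $\xi$, then $\|X\|_8$ and $\|X'-\av{X'}\|_4$ are at most $C$ times the $\ell^2$ norm of their coefficients. To see this, expand the moment in cumulants and fix the relative positions within each cumulant. Every remaining summation variable occurs in at least two coefficient factors, so repeated use of Cauchy--Schwarz applies.

\emph{Upper bound.} Let $\omega(k)=\hat J(0)-\hat J(k)$. Keeping only a cube of side of order $\lambda$ in the lattice sum for $\omega$, and using Poisson summation for $\nabla\hat J$, we have in the Brillouin zone
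\[
\omega(k)\ge\frac{\lambda^5|k|^2}{C(1+\lambda|k|)^2},\qquad
|\nabla\hat J(k)|\le\frac{C\lambda^5|k|}{(1+\lambda|k|)^6}.
\]
Also $\lambda^{-3}\hat J(k/\lambda)\to8\pi/(1+|k|^2)^2$, together with its gradient.

Define $f_i=\sum_zJ(z)(\e\cdot z)\xi_{i+z}$, and let $\psi=\kappa*\xi$ solve $x\sum_jJ_{ij}(\psi_i-\psi_j)=f_i$. Then $|\hat\kappa|\le C|k|^{-1}(1+\lambda|k|)^{-4}$, whence
\[
\sum_z\kappa(z)^2=O(\lambda^{-1}),\qquad\max|\kappa|=O(\lambda^{-2}).
\]
Take $U_i=\e\cdot i+\psi_i$ and expand $\E_p(U)$ in powers of $\psi$.
\begin{itemize}
\item The zeroth order is $x^2M+\frac12\sum_zJ(z)(\e\cdot z)^2\av{\xi_0\xi_z}$. By dominated convergence this is $x^2M+o(\lambda^2)$.
\item The first order is $-2\av{p_0f_0\psi_0}=-2x\av{f_0\psi_0}+O(\lambda\max|\kappa|)$.
\item The second order is $x\av{f_0\psi_0}+O(\sum\kappa^2+\lambda^3\max|\kappa|^2)$.
\end{itemize}
The spectral density $\chi(k)$ of $\xi$ is continuous, with $\chi(0)=\chi$. Rescaling $k$ gives
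\[
\frac{x\av{f_0\psi_0}}{\lambda^2}
=\frac1{\lambda^2}\int\frac{d^3k}{(2\pi)^3}\,\chi(k)\frac{(\e\cdot\nabla\hat J)^2}{\omega}
\longrightarrow\frac{64\chi}{3\pi}\int_0^\infty\frac{k^2\,dk}{(2+k^2)(1+k^2)^4}.
\]
By partial fractions the last integral is $\pi(23-16\sqrt2)/32$. Thus $\E_p(U)$ equals the right side of \eqref{kac}.

\emph{Lower bound.} It suffices to prove, for every square-integrable stationary $\phi$, that
\begin{equation}\label{res}
|\E_p(U,\phi)|\le C\lambda^{1/4}\E_p(\phi)^{1/2},
\end{equation}
because then $\E_p(U+\phi)\ge\E_p(U)-C\lambda^{1/2}$.

Let $\bar\phi_i$ be the mean of $\phi$ over the $N=\lceil\lambda^3\rceil$ impurities closest to $i$. Set $\phi_i=\bar\phi_i$ on empty sites. For $|z|\le2\lambda$, let $n$ be the least integer such that the impurities used at $0$ and at $z$ lie within $n\lambda$ of the origin. By a binomial tail bound, each value of $n$ has probability at most $C\exp(-n^3/C)$, uniformly in $\lambda\ge1$. On that event,
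\[
(\bar\phi_z-\bar\phi_0)^2\le N^{-2}\exp(2n)\sum_{|i|\le n\lambda}\sum_jJ_{ij}p_ip_j(\phi_i-\phi_j)^2 .
\]
Similarly $p_0(\phi_0-\bar\phi_0)^2\le N^{-1}\exp(n)\sum_jJ_{0j}p_0p_j(\phi_0-\phi_j)^2$. Both right sides have mean at most $Cn^3\exp(2n)\lambda^{-3}\E_p(\phi)$. Apply H\"older's inequality, sum over $n$, and split longer displacements into steps. With $G=\lambda^{-5/2}\E_p(\phi)^{1/2}$, this yields
\[
\|\phi_z-\phi_0\|_{4/3}\le C(\lambda+|z|)G .
\]

Let $K$ denote averaging twice over a cube of side $\ell=\lceil\lambda^{7/4}\rceil$. In $L^{4/3}$, the fields $\phi-K\phi$, $\nabla K\phi$ and $\nabla\nabla K\phi$ are then bounded by $C\ell G$, $CG$ and $CG/\ell$ respectively. Here $\nabla$ is the lattice gradient. We split $\E_p(U,\phi)$ into three terms.

First, $\E_p(U,\phi-K\phi)=\av{p_0(LU)_0(\phi-K\phi)_0}$, where $(LU)_0=\sum_zJ(z)\xi_z(\psi_0-\psi_z)$. This quadratic form has mean $O(\lambda)$ and coefficients of $\ell^2$ norm $O(\lambda)$. The term is therefore $O(\lambda\ell G)$.

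Second, in $\E_p(\e\cdot i,K\phi)$ we move $K$ onto the factor $p_0p_z$. We may subtract the mean of this factor, since $\av{\phi_z-\phi_0}=0$. What remains of it has $L^4$ norm $O(\ell^{-3/2})$, so the term is $O(\lambda^5\ell^{-3/2}G)$.

Third, in $\E_p(\psi,K\phi)=\av{p_0\psi_0(LK\phi)_0}$ we expand $(K\phi)_z-(K\phi)_0$ to first order in $z$. Since $\|\psi_0\|_8=O(\lambda^{-1/2})$ and $\|\sum_zJ(z)zp_z\|_8=O(\lambda^{5/2})$, the term is $O(\lambda^2G+\lambda^{9/2}G/\ell)$.

The sum is $O(\lambda^{11/4}G)$. This proves \eqref{res}, and hence \eqref{kac}.

\emph{Nanospheres.} Conditioning on the centres gives
\[
\chi=x(1-x)+(x_{in}-x_{out})^2x_{ns}(n_sS_c-1+x_{ns}),
\]
while $\chi=x(1-x)$ without clusters. As $M\sim16\pi\lambda^5$, we obtain \eqref{kacn}.

For $r_0=2$ we have $n_s=33$ and $n_{ex}=257$. Since $x_{ns}<0.0875$, we get $\nu n_{ex}<0.69$, and \eqref{hc} gives $\zeta<0.009$. A hard-core gas on a graph of degree $\Delta$ has strong spatial mixing at an exponential rate if $\zeta<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ \cite{weitz}. For $\Delta=256$ this threshold exceeds $0.01$. All cumulants of the centres, and hence of $p$, are therefore summable. Ginibre's fluctuation bound \cite{ginibre} states that $S_c\ge1/(1+\zeta n_{ex})$. Thus $S_c>0.3$ and $n_sS_c>1$. \Qed

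The integral in this proof is the lowest-order term of the formal expansions \cite{amorph,grigera}. The lower bound shows that higher orders and rare regions do not alter it. For dilute clusters with $S_c\approx1$, each holding $m\gg1$ impurities at $c\gg1$, the relative loss in \eqref{kacn} is close to $0.0049\,mP_N/(x\lambda^3)$. It grows with the density and size of the clusters and falls with the exchange range. These are the three trends reported in \cite{source}.

Next we allow couplings of any range, including very short ones. No expansion of $\sigma(x)$ is then available, so we compare the clustered and homogeneous systems directly.

\paragraph{Theorem 2.} \emph{For each $A>3$ there is a constant $B$, with $B=36$ allowed for $A=5.3$, such that the following holds. Fix an admissible $J$, a concentration $x$, a constant $g$ and $\epsilon>0$. There is a radius $r_*$, independent of $x_{ns}$, of $x_{in}$ and of the arrangement, such that for $r_0\ge r_*$}
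\begin{equation}\label{main}
D_n\le\Big(\frac{x_{out}}x\Big)^2\big(1+Ax_{ns}+Bg\,x_{ns}^2\big)+\epsilon x_{ns}.
\end{equation}
\emph{In particular, for the hard-core gas:}
\begin{enumerate}
\item[(a)] \emph{If $c>5/2$, there is $x_0>0$ such that, once $r_0$ is large enough, $D_n<1$ for all $0<x_{ns}\le x_0$.}
\item[(b)] \emph{If $c\ge10$ and $r_0\ge r_*(J,x)$, then $D_n\le1-0.8P_N$ for all $0\le P_N\le1$.}
\end{enumerate}

\Proof \emph{A continuum trial function.} We adapt the security-sphere construction \cite{krm}, letting the shell narrow where two spheres approach each other. Shift each centre by an independent uniform vector in the centred unit cube, and measure lengths in units of $r_1=r_0-1$. The unit balls around the shifted centres $R'_\alpha$ are disjoint. Their density $\nu'$ satisfies $\frac{4\pi}3\nu'\le x_{ns}$, and their pair density is at most $g\nu'^2$.

Fix $b>0$ and a decreasing Lipschitz profile $\Theta$, with $\Theta(0)=1$ and $\Theta=0$ on $[1,\infty]$. For a point $r$, let $d$ be its distance from ball $\alpha$ and $d'$ its distance from the nearest other ball. Set
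\[
\theta_\alpha=\Theta\Big(\frac d{\min(d',b)}\Big),\qquad
f_\alpha=-\theta_\alpha\,\e\cdot(r-R'_\alpha),\qquad
W=\e\cdot r+\sum_\alpha f_\alpha .
\]
The $f_\alpha$ are non-zero on disjoint sets, and $W$ is constant on each ball. Since $\e\cdot(r-R'_\alpha)$ is harmonic, integration by parts gives
\[
\int|\nabla f_\alpha|^2=\int[\e\cdot(r-R'_\alpha)]^2|\nabla\theta_\alpha|^2.
\]
Per unit volume, the region $d'\ge b$ contributes at most $A_\Theta x_{ns}$, where
\[
A_\Theta=b^{-2}\int_0^b(1+s)^4\,\Theta'(s/b)^2\,ds.
\]

In the region $d<d'<b$ we have $|\nabla\theta_\alpha|\le\max|\Theta'|\,(d+d')/d'^2$. The other centre lies at distance $1+d'$ from $r$ and at distance at least $2$ from $R'_\alpha$. By the cosine rule, it is confined to an area at most
\[
\pi\,\frac{1+d'}{1+d}\,(d+d')(4+d+d').
\]
Writing $s,s'$ for $d,d'$, this region contributes at most
\[
g\nu'^2\frac{4\pi^2}3\max|\Theta'|^2\int_0^b\!ds'\!\int_0^{s'}\!ds\,
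(1+s)^3(1+s')(4+s+s')\frac{(s+s')^3}{s'^4}\le B_\Theta g\,x_{ns}^2 ,
\]
with $B_\Theta=\frac{45}8b(2+b)(1+b)^4\max|\Theta'|^2$.

The linear profile with $b=1/2$ gives $A_\Theta=5.275$ and $B_\Theta<36$. The profile $\Theta(s/b)\propto(1+s)^{-3}-(1+b)^{-3}$ gives $A_\Theta=3/[1-(1+b)^{-3}]$, which tends to $3$ as $b\to\infty$.

Restricting the same convergent integrals to $s<2h$ gives one more estimate. The layer within distance $2h$ of the balls contributes at most $\epsilon_hx_{ns}$ to the volume average of $|\nabla W|^2$. Here $\epsilon_h\to0$ as $h\to0$, at a rate depending only on $g$, $b$ and $\Theta$.

\emph{Transfer to the disordered lattice.} Smooth $f_\alpha$ with a mollifier of radius $h$. Return to lattice units by setting $F_\alpha(r)=r_1f_\alpha^{h}(r/r_1)$, and put $F=\sum_\alpha F_\alpha$. Then $|\nabla F_\alpha|\le C_h$ and $|\nabla\nabla F_\alpha|\le C_h/r_0$. The supports have bounded overlap and cover a fraction $O(x_{ns})$ of the sites.

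Below, $o(1)$ refers to $r_0\to\infty$ at fixed $h$, uniformly in $x_{ns}$, $x_{in}$ and the arrangement. For large $r_0$, the unit cubes around sites of $\Omega$ lie within $hr_1$ of the balls. Jensen's inequality and the bounds on the derivatives then give
\begin{align}
\av{|\nabla F(0)|^2}&\le Ax_{ns}+Bg\,x_{ns}^2+o(1)x_{ns},\label{F1}\\
\av{\mathbf 1_{0\in\Omega}|\e+\nabla F(0)|^2}&\le(\epsilon_h+o(1))x_{ns}.\label{F2}
\end{align}

Let $\eta$ be a homogeneous configuration of concentration $x$, independent of the centres, with minimizer $\mathbf u_i=i+\boldsymbol\phi_i$. Our trial function is
\[
v=\e\cdot\mathbf u+\delta,\qquad
\delta_i=\sum_\alpha\big[F_\alpha(i)+\nabla F_\alpha(i)\cdot(\boldsymbol\phi_i-\boldsymbol\phi_{R_\alpha})\big].
\]
The field $\delta$ is stationary and square integrable. Its increments are $\delta_z-\delta_0=\nabla F(0)\cdot(\mathbf u_z-\mathbf u_0)+\rho_z$, where
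\[
\rho_z=\sum_\alpha\big[F_\alpha(z)-F_\alpha(0)-z\cdot\nabla F_\alpha(0)
+(\nabla F_\alpha(z)-\nabla F_\alpha(0))\cdot(\boldsymbol\phi_z-\boldsymbol\phi_{R_\alpha})\big].
\]
Only supports containing $0$ or $z$ contribute, and for these $|z-R_\alpha|\le Cr_0+|z|$. Conditioning on the centres and using \eqref{sub}, we get $\av{\rho_z^2}\le o(1)x_{ns}|z|^4$.

The minimizer is $\E_\eta$-orthogonal to stationary fields. Hence \eqref{adm}, \eqref{iso} and \eqref{F1} imply
\begin{equation}\label{Ev}
\E_\eta(v)=\sigma(x)+\E_\eta(\delta)\le\sigma(x)\big(1+Ax_{ns}+Bg\,x_{ns}^2\big)+o(1)x_{ns}.
\end{equation}

Now construct the clustered configuration $p$. Outside $\Omega$, keep each impurity of $\eta$ independently with probability $t$. Inside $\Omega$, draw the occupations afresh. Bonds with both ends outside $\Omega$ acquire the factor $t^2$, as in Lemma 1. Therefore
\[
\sigma[p]\le\E_p(v)\le t^2\E_\eta(v)+\sum_zJ(z)\av{\mathbf 1_{0\in\Omega}(v_z-v_0)^2}.
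\]
We have $v_z-v_0=(\e+\nabla F(0))\cdot(\mathbf u_z-\mathbf u_0)+\rho_z$. By \eqref{sub} and \eqref{F2}, the last sum is at most $(C\epsilon_h+o(1))x_{ns}$, with $C$ independent of $h$. Insert \eqref{Ev} and divide by $\sigma(x)>0$. Choosing first $h$ and then $r_*$ proves \eqref{main}.

\emph{Consequences.} Put $w=(c-1)x_{ns}$, so that $0\le t\le1-w$. For (a), choose $3<A<2(c-1)$ and $\epsilon<2(c-1)-A$. The right side of \eqref{main} then has negative slope at $x_{ns}=0$.

For (b), $x_{ns}\le0.1$, so \eqref{hc} allows $g=5.5$ for large $r_0$. With $A=5.3$ and $B=36$, the second factor in \eqref{main} is at most $1+0.6w+2.5w^2$. Moreover
\[
(1-w)(1+0.6w+2.5w^2)=1-w(0.4-1.9w+2.5w^2)\le1,
\]
because the last quadratic has no real root. Taking $\epsilon=1$ gives $D_n\le1-w+x_{ns}=1-(1-2/c)P_N\le1-0.8P_N$. \Qed

The composition of \cite{source} has $c=80/7$, so (b) applies to it for every $\lambda$. At $x_{ns}=0.03$, inequality \eqref{main} gives $D_n\le0.56$ for large spheres. For comparison, the reductions found there for $\lambda=1$ were $15\%$ at $r_0=\sqrt2$ and nearly $30\%$ at $r_0=\sqrt6$.

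The origin of the number $5/2$ is simple. Depleting the matrix costs at least $2(c-1)x_{ns}$ in relative stiffness, while even perfectly rigid spheres return only $3x_{ns}$. To show that the balance can be reversed, we need a lower bound. Write $\sigma_{in}=\sigma(x_{in})$, $\sigma_{out}=\sigma(x_{out})$ and
\[
\beta=\frac{\sigma_{in}-\sigma_{out}}{\sigma_{in}+2\sigma_{out}}\in[0,1).
\]

\paragraph{Lemma 3.} \emph{For every $\epsilon>0$ there is $x_0>0$, depending only on $\epsilon$, with the following property. For the hard-core gas, any admissible $J$, fixed $0<x_{out}<x_{in}$ and fixed $x_{ns}\le x_0$,}
\begin{equation}\label{low}
\liminf_{r_0\to\infty}\sigma[p]\ge\sigma_{out}\big[1+(3\beta-\epsilon)x_{ns}\big].
\end{equation}

\Proof Let $\mathbf j^*$ equal $2\e$ in the unit ball and $-\nabla(\e\cdot r/|r|^3)$ outside. This field is divergence free, and $\int|\mathbf j^*|^2=8\pi$. The functional
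\[
\frac3{4\pi}\Big[\beta^2\int|\mathbf j^\circ|^2-\frac{3\beta}{1+2\beta}\int_{|r|<1}|\e+\beta\mathbf j^\circ|^2\Big]
\]
equals $-3\beta$ at $\mathbf j^\circ=\mathbf j^*$. Curls of smooth compactly supported fields are $L^2$-dense among divergence-free fields. We can thus choose such a curl $\mathbf j^\circ$, supported in some ball of radius $R>1$, for which the functional is at most $-3\beta+\epsilon/2$ for all $\beta\in[0,1]$.

Keep only the spheres with no other centre within $2Rr_0$, and dilute the rest to concentration $x_{out}$. This cannot increase $\sigma[p]$, and it discards a fraction $O(R^3x_{ns})$ of the spheres. Let $s(i)\in\{in,out\}$ be the resulting phase of site $i$. Summing over the kept spheres, define
\[
\mathbf j(r)=\sigma_{out}\Big[\e+\beta\sum_\alpha\mathbf j^\circ\big((r-R_\alpha)/r_0\big)\Big].
\]
We have $\int\mathbf j^\circ=0$ and $1-\sigma_{out}/\sigma_{in}=3\beta/(1+2\beta)$. For small $x_0$ it follows that
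\begin{equation}\label{j}
\av{|\mathbf j(0)|^2/\sigma_{s(0)}}\le\sigma_{out}[1-(3\beta-\epsilon)x_{ns}]+o(1).
\end{equation}

Realize the modified configuration as $p_i=\eta_i^{s(i)}$, where $\eta^{in}$ and $\eta^{out}$ are homogeneous and independent of the centres. Let $v$ be its minimizer. By Lemma 2, $\|v_z-v_0\|_2\le C|z|$ uniformly in $r_0$. Define
\begin{gather*}
\mathbf I^s_{ij}=J_{ij}\eta^s_i\eta^s_j(\mathbf u^s_j-\mathbf u^s_i),\qquad
\mathbf a^s_i=\mathbf 1_{s(i)=s}\,\mathbf j(i)/\sigma_s,\\
T_s(w)=\tfrac12\sum_z\av{\mathbf a^s_0\cdot\mathbf I^s_{0z}\,(w_z-w_0)}.
\end{gather*}
The bounded field $\mathbf a^s$ is independent of $\mathbf I^s$, and $\|\mathbf a^s_z-\mathbf a^s_0\|_2\to0$ for each fixed $z$ as $r_0\to\infty$. All sums over $z$ below are dominated by multiples of $J(z)|z|^2$.

On each bond with both ends in phase $s$, use $X^2\ge2XY-Y^2$ with $X=v_z-v_0$ and $Y=\mathbf a^s_0\cdot(\mathbf u^s_z-\mathbf u^s_0)$. A given bond joins different phases with probability $o(1)$, so by Cauchy--Schwarz such bonds change the resulting sums by $o(1)$. With \eqref{iso} we obtain
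\begin{equation}\label{leg}
\E_p(v)\ge2\sum_sT_s(v)-\av{|\mathbf j(0)|^2/\sigma_{s(0)}}-o(1).
\end{equation}

Let $K$ now be the average over a cube of fixed side $\ell$. The field $w=v-Kv$ is stationary, with $\|w_0\|_2\le C\ell$. Current conservation, $\sum_j\mathbf I^s_{ij}=0$, gives
\[
T_s(w)=\tfrac12\sum_z\av{(\mathbf a^s_0-\mathbf a^s_z)\cdot\mathbf I^s_{0z}\,w_z}=o(1).
\]
In $T_s(Kv)$, move $K$ onto $\mathbf a^s\cdot\mathbf I^s$, and take $\mathbf a^s$ out of the cube average at a cost $o(1)$. By the mean ergodic theorem, $K\mathbf I^s$ may be replaced by $\av{\mathbf I^s}$. The error vanishes as $\ell\to\infty$, uniformly in $r_0$. Summing increments along a lattice path also gives
\[
\av{\mathbf a^s_0(v_z-v_0)}=\av{\mathbf a^s_0\,(z\cdot\nabla v_0)}+o(1).
\]
Let $r_0\to\infty$ and then $\ell\to\infty$. By \eqref{iso},
\[
\sum_sT_s(v)=\av{\mathbf j(0)\cdot\nabla v_0}+o(1).
\]

Up to $O(1/r_0)$, the field $\mathbf j-\sigma_{out}\e$ is the lattice curl of a bounded stationary field, which is orthogonal to $\nabla v$. Since $\av{\nabla v_0}=\e$, the last average tends to $\sigma_{out}$. Equations \eqref{j} and \eqref{leg} now give \eqref{low}. \Qed

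\paragraph{Theorem 3.} \emph{Let the centres form a hard-core gas.}
\begin{enumerate}
\item[(a)] \emph{For $J(z)=\exp(-|z|/\lambda)$ with any $\lambda>0$, there are $x<x_{in}$ and $x_{ns}>0$ such that $D_n>1$ for all sufficiently large $r_0$.}
\item[(b)] \emph{For every $1<c<5/2$, the same conclusion holds with $x_{in}=cx$ for some admissible $J$, which can be taken to be a sum of two exponentials.}
\end{enumerate}

\Proof By Lemmas 1 and 2, for exponential $J$ the function $\sigma(y)$ is positive and vanishes faster than any power. For each $c>1$, the ratio $\sigma(cy)/\sigma(y)$ is therefore unbounded as $y\to0$. Otherwise iteration would give a power-law lower bound.

(a) Choose $y_0<1/4$ with $\sigma(3y_0)>2\cdot3^{10}\sigma(2y_0)$, and let
\[
m=\inf_{y_0<y\le4y_0}\frac{\sigma(y)}{(y-y_0)^{10}}>0 .
\]
Comparison with $y=2y_0$ shows that the quotient exceeds $2m$ on $[3y_0,4y_0]$. Given $0<\gamma\le10^{-3}$, we can thus choose $x\in(y_0,3y_0)$ at which it is at most $(1+\gamma)m$. Then
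\[
\frac{\sigma(y)}{\sigma(x)}\ge\frac1{1+\gamma}\Big(\frac{y-y_0}{x-y_0}\Big)^{10}
\qquad(y_0<y\le4y_0).
\]

Take $x_{in}=x+(x-y_0)/10$. Then $\sigma_{in}/\sigma_{out}\ge1.1^{10}/(1+\gamma)>2.59$, so $3\beta>1.039$. By \eqref{t} and Bernoulli's inequality, $\sigma_{out}/\sigma(x)\ge[1-x_{ns}/(1-x_{ns})]/(1+\gamma)$. Lemma 3 with $\epsilon=0.009$ gives
\[
\liminf_{r_0\to\infty}D_n\ge\frac{1+1.03\,x_{ns}}{1+\gamma}\Big(1-\frac{x_{ns}}{1-x_{ns}}\Big).
\]
This exceeds $1$ if first $x_{ns}$ and then $\gamma$ are chosen small.

(b) Since $2(c-1)<3$, we can fix $\epsilon>0$ and $x_{ns}\le x_0(\epsilon)$ such that
\begin{equation}\label{margin}
t^2[1+(3-\epsilon)x_{ns}]>1.
\end{equation}
Let $\sigma_1$ refer to the coupling $\exp(-|z|)$, and let $M_\lambda$ be the value of $M$ for $\exp(-|z|/\lambda)$. Given $\gamma>0$, choose $x<1/c$ with $\sigma_1(cx)\ge\gamma^{-2}\sigma_1(x)$, and set
\[
J(z)=\exp(-|z|/\lambda)+\frac{\gamma x^2M_\lambda}{\sigma_1(x)}\exp(-|z|).
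\]

Fix a bounded $\phi$ whose trial function has energy at most $2\sigma_1(x)$ for the coupling $\exp(-|z|)$. Its energy for the first term of $J$ is at most $(xM_\lambda^{1/2}+C\lambda^{3/2})^2$. Hence, for large $\lambda$,
\[
\sigma(x)\le(1+3\gamma)x^2M_\lambda .
\]
Keeping only the first term of $J$ and using \eqref{kac} gives $\sigma_{out}\ge(1-\gamma)t^2x^2M_\lambda$ for large $\lambda$. Keeping only the second gives $\sigma_{in}\ge x^2M_\lambda/\gamma$.

As $\gamma\to0$, we thus have $\beta\to1$ and $\sigma_{out}/\sigma(x)\ge t^2(1-O(\gamma))$. Lemma 3 and \eqref{margin} complete the proof. \Qed

\section{Conclusion}

Large, dilute, randomly placed nanospheres lower the spin-stiffness for every admissible coupling when $x_{in}>\frac52x$, and no smaller constant has this property. When $x_{in}\ge10x$, the suppression holds at every cluster density and is at least linear in the clustered fraction. For spheres of fixed size and long-ranged exponential exchange, its magnitude is given by \eqref{kacn}. Weakly enriched clusters can instead raise $D$, even for purely exponential exchange, although the increase established here is small.

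The theorems require either $r_0$ or $\lambda$ to be large, and the proofs give no numerical value for these thresholds. The individual points simulated in \cite{source}, where both lengths are comparable to the lattice spacing, therefore still rest on numerical evidence. An explicit estimate of $r_*$ would follow from a rate of convergence in \eqref{sub}.

\end{document}
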